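\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of symplectic distinction for real Speh representations}
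\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gourevitch, Sahi and Sayag determined the functionals on a Speh representation of $\GL_{2n}(\R)$ that are invariant under $\Sp_{2n}(\R)$. For even $n$ they form a line, and invariance under the Siegel parabolic already singles out this line. For odd $n$ not even $\U_n$ fixes a non-zero functional.

We give a shorter and more elementary proof. For even $n$, a coordinate chart on the Grassmannian and an induction on Schur complements replace the analysis of double cosets. For odd $n$, a symmetry of Gram matrices replaces the analysis of $K$-types.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a unitary representation of a real reductive group, and let $R$ be a closed subgroup. We write $\Hom_R(\pi^\infty,\C)$ for the space of continuous $R$-invariant functionals on the smooth vectors of $\pi$. Such functionals are the local analogues of automorphic periods, and $\pi$ is called $R$-distinguished when a non-zero one exists.

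For the pair $(\GL_{2n},\Sp_{2n})$, distinction was studied over $p$-adic fields by Heumos and Rallis \cite{HR} and by Offen and Sayag \cite{OS}, and over archimedean fields in \cite{GOSS,AOS}. Through Vogan's description of the unitary dual \cite{Vog}, the existence problem over $\R$ comes down to the Speh representations $\delta_m$, $m\in\Z_{\ge0}$, of $\GL_{2n}(\R)$ \cite{Speh}. These are attached to the discrete series of $\GL_2(\R)$ and its limit.

Put $G=\GL_{2n}(\R)$, and let $H=\Sp_{2n}(\R)$ be the group of the form $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Let $P\subset H$ be the Siegel parabolic, that is, the stabilizer of $\R^n\oplus0$, and let $\U_n=H\cap\mathrm O_{2n}(\R)$. Our purpose is to reprove the main theorem of \cite{GSS}.

\begin{introtheorem}[Gourevitch--Sahi--Sayag]\label{thm:main}
Let $m\in\Z_{\ge0}$.
\begin{enumerate}
\item[(i)] For even $n$, we have $\Hom_H(\delta_m^\infty,\C)=\Hom_P(\delta_m^\infty,\C)\simeq\C$.
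\item[(ii)] For odd $n$, we have $\Hom_H(\delta_m^\infty,\C)=\Hom_{\U_n}(\delta_m^\infty,\C)=0$.
\end{enumerate}
\end{introtheorem}

Apart from basic distribution theory, we use two published results. One is the Sahi--Stein model of $\delta_m$ (Theorem \ref{thm:SS}). The other is the meromorphic continuation of powers of an analytic function (Theorem \ref{thm:powers}). Both kinds of input are also used in \cite{GSS}.

\subsection{Related results}
The existence statement in (i) was first obtained by a global argument in \cite{GOSS}. Multiplicity at most one for $H$, which does not give the statement about $P$, is proved in \cite{AS}.

The closest work is \cite{GSS}, which contains the only earlier proof of the whole theorem known to us. Its proof of uniqueness classifies the $P$-orbits on the Grassmannian of $n$-planes in $\R^{2n}$. It then computes their stabilizers, modular characters and normal spaces with $10\times10$ block matrices. Its proof of existence identifies $\delta_m^\infty$ with the image of a differential intertwining operator, by means of the composition series found in \cite{HL}. Its proof of (ii) combines the $K$-types of $\delta_m$ with the Cartan--Helgason theorem. None of these steps is needed below.

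We do keep the following ideas from \cite{GSS}:
\begin{itemize}
\item proving uniqueness on the degenerate principal series, using a Fourier transform on skew-symmetric matrices;
\item the obstruction that an odd power of $|t|$ is not a power of $t$;
\item constructing the functional as the leading Laurent coefficient of a power of a Pfaffian, and using the uniqueness argument to see that it is non-zero on $\delta_m^\infty$.
\end{itemize}

The remaining ingredients have classical ancestors. Passing to the top transversal derivative of a distribution goes back to Bruhat \cite{Bru}. Lemma \ref{lem:key} is an analogue for distributions of the description of highest weight polynomials on skew-symmetric matrices by leading Pfaffians (see \cite{HU}). Lemma \ref{lem:bump} is the usual argument that a Kirillov model contains compactly supported functions; for $p$-adic Speh representations compare \cite{LM}. Lemma \ref{lem:even} uses a symmetry that preserves every orbit, in the spirit of Gelfand's trick.

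\subsection{Structure of the proof}
The representation $\delta_m^\infty$ is a quotient of a degenerate principal series $\pi_{-m}^\infty$ and embeds in another one, $\pi_m^\infty$. We recall this in \S\ref{sec:prel}.

Let $n$ be even. In \S\ref{sec:uni} we restrict a $P$-invariant functional on $\pi_{\pm m}^\infty$ to a chart adapted to its support. After multiplying by a monomial and taking a Fourier transform, we get an eigendistribution of the triangular group on skew-symmetric matrices. Lemma \ref{lem:key}, whose proof is deferred to \S\ref{sec:key}, then shows that the functional is non-zero on certain explicit vectors. This gives uniqueness. In \S\ref{sec:exist} we construct an $H$-invariant functional on $\pi_m^\infty$ and find one of those vectors in $\delta_m^\infty$. This gives existence.

Let $n$ be odd. In \S\ref{sec:odd} we show that a $\U_n$-fixed vector is an even function on $\Mat_n(\R)$. On the other hand, $z\mapsto-z$ interchanges the two $\SL_{2n}(\R)$-components of $\delta_m$. This gives (ii).

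\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $\Mat_n=S_n\oplus A_n$ for the decomposition of real $n\times n$ matrices into symmetric and skew-symmetric ones. The group of invertible upper triangular matrices is $B_n$. For a square matrix $g$ put $|g|=|\det g|$ and $\sgn(g)=\sgn(\det g)$. When a decomposition $n=j+k$ is fixed, $z''$ denotes the lower right $k\times k$ block of $z\in\Mat_n$.

For even $r\le n$ let $\Pf_r(\xi)$ be the Pfaffian of the upper left $r\times r$ block of $\xi\in A_n$, with $\Pf_0=1$. Put
\[
O_r=\{\xi\in A_n:\Pf_2(\xi)\Pf_4(\xi)\cdots\Pf_r(\xi)\ne0\}.
\]
Fourier transforms on $\Mat_n$ and on $A_n$ are taken with the kernel $e^{-2\pi i\tr(\xi^tz)}$.

A \emph{frame} is a real $2n\times n$ matrix $X=\binom xy$ of rank $n$, where $x,y\in\Mat_n$. Its columns span a point of the Grassmannian $\Gr$. Let $\Sigma$ be the compact manifold of orthonormal frames, those with $X^tX=I$.

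For $m\in\Z$ let $\pi_m^\infty$ be the space of smooth functions on frames such that
\[
f(Xg)=\sgn(g)^{m+1}|g|^{-n-m}f(X),\qquad g\in\GL_n(\R),
\]
with the topology of $C^\infty(\Sigma)$. An element $\gamma\in G$ acts by $(\gamma f)(X)=|\gamma|^{-(n+m)/2}f(\gamma^{-1}X)$. This is the space of smooth sections of a line bundle on $\Gr$.

A vector $f$ is determined by the function $f(z):=f\binom zI$ on $\Mat_n$. For $\tau_b=\left(\begin{smallmatrix}I&b\\0&I\end{smallmatrix}\right)$ and $h_g=\diag(g,g^{-t})$ we have
\begin{equation}\label{eq:action}
(\tau_bf)(z)=f(z-b),\qquad (h_gf)(z)=\sgn(g)^{m+1}|g|^{-n-m}f(g^{-1}zg^{-t}).
\end{equation}

Extension by zero embeds the Schwartz space $\Sc(\Mat_n)$ continuously in $\pi_m^\infty$. Indeed, on $\Sigma$ we have $|y|^{-2}=\det(I+z^tz)$ for $z=xy^{-1}$. So for a Schwartz function $\phi$, the function $\sgn(y)^{m+1}|y|^{-n-m}\phi(xy^{-1})$ and all its derivatives are bounded by arbitrary powers of $|y|$ times Schwartz seminorms of $\phi$.

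\subsection{The Sahi--Stein model}
For $m\ge0$ let $\cH_m$ be the Hilbert space of tempered distributions $f$ on $\Mat_n$ with $\widehat f\in L^2(\Mat_n,|\xi|^{-m}d\xi)$. Then $\cH_m=\cH_m^+\oplus\cH_m^-$, where $\cH_m^\pm$ consists of the $f$ with $\widehat f$ supported in $\{\pm\det\xi\ge0\}$.

\begin{theorem}[\cite{SS}]\label{thm:SS}
The Speh representation $\delta_m$ has a unitary realization on $\cH_m$ with the following properties.
\begin{enumerate}
\item[(a)] Every smooth vector is the restriction to $\Mat_n$ of an element of $\pi_m^\infty$. The resulting map $\delta_m^\infty\to\pi_m^\infty$ is a continuous $G$-embedding.
\item[(b)] There is a continuous $G$-surjection $\pi_{-m}^\infty\to\delta_m^\infty$.
\item[(c)] The subspaces $\cH_m^\pm$ are stable under $\SL_{2n}(\R)$.
\end{enumerate}
\end{theorem}

Up to the substitution $z\mapsto-z$, this is the normalization in which the results of \cite{SS} are recalled in \cite[\S2.2]{GSS}.

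\subsection{Two facts on distributions}
We treat distributions as generalized functions, so that we may change variables in them. The symbol $\delta(u)$, without a subscript, is the Dirac function.

\begin{lemma}\label{lem:hom}
Let $W$ be a manifold, let $r\ge0$, and let $E(u,w)\neq0$ be a distribution on $\R^r\times W$ supported in $\{u=0\}$. If $E(tu,w)=\chi(t)E(u,w)$ for all $t\in\R^\times$, then $\chi(t)=|t|^{-r}t^{-d}$ for some integer $d\ge0$.
\end{lemma}

\begin{proof}
Pairing with a suitable test function of $w$ gives a non-zero linear combination of derivatives of $\delta(u)$. A derivative of order $d$ transforms by $|t|^{-r}t^{-d}$.
\end{proof}

\begin{theorem}[\cite{At,BG}]\label{thm:powers}
Let $F\ge0$ be a real analytic function, not identically zero, on a compact connected real analytic manifold. Then $F^\lambda$, defined for $\operatorname{Re}\lambda>0$, extends to a meromorphic distribution-valued function of $\lambda\in\C$.
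\end{theorem}

\section{Functionals invariant under the Siegel parabolic}\label{sec:uni}

Throughout this section $n$ is even and $m$ is any integer.

\begin{prop}\label{prop:formula}
Let $0\ne\ell\in\Hom_P(\pi_m^\infty,\C)$. There is a constant $C\ne0$ such that
\[
\ell(\phi)=C\int_{A_n}\widehat\phi(\xi)\Pf(\xi)^{1-m}\,d\xi
\]
for every $\phi\in\Sc(\Mat_n)$ with $\widehat\phi|_{A_n}\in C_c^\infty(O_n)$.
\end{prop}

We deduce this from the following lemma, which is proved in \S\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $n=j+k$ be even, with $j,k\ge0$, and let $p\in\Z$. Let $\chi_1,\dots,\chi_n$ be characters of $\R^\times$ with
\[
\chi_i(t)=t^p\quad(i\le j),\qquad|\chi_i(2)|<2^p\quad(i>j).
\]
Let $D\ne0$ be a distribution on $A_n$ that is independent of the block $\xi''$ and satisfies
\[
D(g^t\xi g)=\chi_1(g_{11})\cdots\chi_n(g_{nn})\,D(\xi),\qquad g\in B_n.
\]
Then $j$ is even, $\chi_i=1$ for $i>j$, and $D|_{O_j}$ is a non-zero multiple of $\Pf_j^{\,p}$.
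\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
\emph{Step 1: the chart.}
The support of $\ell$ is a non-empty $P$-stable subset of $\Gr$. Let $k$ be the minimum of $\dim\ker y$ over the frames $\binom xy$ that represent its points, and put $j=n-k$.

Write $x_i,y_i$ for the rows of $x,y$. Let $w\in H$ act by $(x_i,y_i)\mapsto(y_i,-x_i)$ for $i>j$ and fix the other rows. The chart $z\mapsto w\binom zI$ covers the points of $\Gr$ at which the rows $y_1,\dots,y_j,x_{j+1},\dots,x_n$ are linearly independent.

This chart meets the support. To see this, take a frame $\binom xy$ in the support with $\dim\ker y=k$. Then $y$ has rank $j$ and $x$ is injective on $\ker y$. Consider two conditions on $g\in\GL_n(\R)$:
\begin{itemize}
\item the first $j$ rows of $g^{-t}y$ are independent;
\item the last $k$ rows of $gx$ are independent on $\ker y$.
\end{itemize}
Each defines a non-empty Zariski open set, so some $g$ satisfies both. Then $h_g\binom xy$ lies in the support and in the chart.

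Hence $T(\phi):=\ell(w\phi)$ is a non-zero tempered distribution on $\Mat_n$. The lower half of $w\binom zI$ is $\left(\begin{smallmatrix}I_j&0\\ *&-z''\end{smallmatrix}\right)$, so by the minimality of $k$ the distribution $T$ is supported in $\{z''=0\}$.

The group $w^{-1}Pw$ is the stabilizer in $H$ of $(\R^j\oplus0)\oplus(0\oplus\R^k)$. It therefore contains $\tau_b$ for $b\in S_n$ with $b''=0$, and $h_g$ for $g\in B_n$. The map $z\mapsto gzg^t$ has Jacobian $|g|^{2n}$, so for these $b$ and $g$ formula \eqref{eq:action} gives
\begin{equation}\label{eq:T}
T(z+b)=T(z),\qquad T(gzg^t)=\sgn(g)^{m+1}|g|^{m-n}\,T(z).
\end{equation}

\emph{Step 2: removing transversal derivatives.}
Since $T$ has finite order, only finitely many monomials $q$ in the entries of $z''$ satisfy $qT\ne0$. Give the entry $z_{\alpha\beta}$ the weight $\alpha+\beta$, and choose such a monomial $q$ of largest weight. (If $k=0$ then $q=1$.) Every entry of $z''$ then annihilates $qT$. Moreover, for $g\in B_n$ we have $(gzg^t)''=g''z''(g'')^t$, and so
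\[
q(gzg^t)=\Big(\prod_{i>j}g_{ii}^{d_i}\Big)q(z)+\text{monomials in $z''$ of larger weight},
\]
for some integers $d_i\ge0$ that depend only on $q$. The monomials of larger weight annihilate $T$.

Write $z=s+a$ with $s\in S_n$ and $a\in A_n$. By \eqref{eq:T}, $qT$ is independent of the entries of $s$ outside $s''$. Thus
\[
qT=\delta(s'')\,T_0(a),
\]
where $T_0\ne0$ is a tempered distribution on $A_n$ annihilated by the entries of $a''$. The action of $g''$ on $S_k$ has Jacobian $|g''|^{k+1}$, so \eqref{eq:T} yields
\[
T_0(gag^t)=\sgn(g)^{m+1}|g|^{m-n}|g''|^{k+1}\Big(\prod_{i>j}g_{ii}^{d_i}\Big)T_0(a).
\]

\emph{Step 3: the Fourier transform.}
Define a distribution $D\neq0$ on $A_n$ by $T_0(\psi)=D(\widehat\psi)$. It is independent of $\xi''$. The action of $g$ on $A_n$ has Jacobian $|g|^{n-1}$, so
\[
D(g^t\xi g)=\det(g)^{1-m}\,|g''|^{-k-1}\Big(\prod_{i>j}g_{ii}^{-d_i}\Big)D(\xi),\qquad g\in B_n.
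\]
Lemma \ref{lem:key} applies with $p=1-m$ and with $\chi_i(t)=t^{p-d_i}|t|^{-k-1}$ for $i>j$. It shows that $k$ is even. If $k>0$, it also shows that $|t|^{k+1}=t^{p-d_n}$ on $\R^\times$, which is false because $k+1$ is odd.

So $k=0$, and $w=1$, $q=1$. For $\phi\in\Sc(\Mat_n)$ we get $\ell(\phi)=T_0(\psi)$, where $\psi(a)=\int_{S_n}\phi(s+a)\,ds$. As $\widehat\psi=\widehat\phi|_{A_n}$, the last assertion of Lemma \ref{lem:key} finishes the proof.
\end{proof}

Let $\xi_0\in A_n$ be block diagonal with $n/2$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that all $\Pf_r(\xi_0)$ equal $1$. Fix an open neighbourhood $V\subset\Mat_n$ of $\xi_0$ such that $\det>0$ on $V$ and all $\Pf_r>0$ on $V\cap A_n$. Call $\phi\in\Sc(\Mat_n)$ a \emph{bump vector} if
\[
\widehat\phi\in C_c^\infty(V),\qquad\widehat\phi\ge0,\qquad\widehat\phi(\xi_0)>0.
\]
For a bump vector the integral in Proposition \ref{prop:formula} is positive. Evaluation at one bump vector is therefore injective on $\Hom_P(\pi_m^\infty,\C)$, and we obtain the following.

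\begin{cor}\label{cor:uni}
A non-zero element of $\Hom_P(\pi_m^\infty,\C)$ is non-zero on every bump vector. In particular, $\dim\Hom_P(\pi_m^\infty,\C)\le1$.
\end{cor}

\section{Existence of the symplectic functional}\label{sec:exist}

In this section $n$ is even and $m\ge0$. The construction in the first lemma is that of \cite[\S4]{GSS}, written in terms of frames.

\begin{lemma}\label{lem:exist}
$\Hom_H(\pi_m^\infty,\C)\ne0$.
\end{lemma}

\begin{proof}
Put $\rho(X)=\Pf(X^tJX)$ and $\nu(X)=\det(X^tX)$. Then $\rho$ is $H$-invariant and not identically zero, $\rho(Xg)=\det(g)\rho(X)$, and $\nu(Xg)=|g|^2\nu(X)$. Let $dX$ be the $\mathrm O_{2n}(\R)$-invariant measure on $\Sigma$. By Theorem \ref{thm:powers},
\[
\ell_\lambda(f)=\int_\Sigma f\,\rho^{m+1}(\rho^2)^\lambda\,dX
\]
extends to a meromorphic family of continuous functionals on $\pi_m^\infty$. The family is not zero, since $\ell_\lambda(f)>0$ for $\lambda>0$ and $f=\rho^{m+1}\nu^{-(n+2m+1)/2}\in\pi_m^\infty$. Let $\ell\ne0$ be its leading Laurent coefficient at $\lambda_0=-(n+1)/2$.

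For $\operatorname{Re}\lambda>0$, the integrand is the restriction to $\Sigma$ of $F=f\rho^{m+1}(\rho^2)^\lambda\nu^{\lambda_0-\lambda}$, and $F(Xg)=|g|^{-2n}F(X)$. Functions with this homogeneity are densities on $\Gr$, and their integral over $\Sigma$ is $\SL_{2n}(\R)$-invariant. Hence for $h\in H$
\[
\ell_\lambda(hf)=\ell_\lambda\big(\nu_h^{\lambda_0-\lambda}f\big),\qquad\text{where }\nu_h(X)=\nu(hX)/\nu(X).
\]
The function $\nu_h$ is smooth and positive on $\Gr$. So $\nu_h^{\lambda_0-\lambda}$ is an entire $C^\infty(\Gr)$-valued function of $\lambda$, equal to $1$ at $\lambda_0$. The identity thus continues to all $\lambda$, and comparing leading coefficients at $\lambda_0$ gives $\ell(hf)=\ell(f)$.
\end{proof}

\begin{lemma}\label{lem:bump}
The subspace $\delta_m^\infty\subset\pi_m^\infty$ contains a bump vector.
\end{lemma}

\begin{proof}
Take $0\ne v\in\delta_m^\infty$. The element $\diag(g,I)$ sends $\widehat v(\xi)$ to $|g|^{(n-m)/2}\,\widehat v(g^t\xi)$, and these substitutions are transitive on the invertible matrices. Since $v$ is a smooth vector, all derivatives of $\widehat v$ on $\GL_n(\R)$ are locally square integrable, so $\widehat v$ is smooth there. By transitivity we may also assume that $\widehat v(\xi_0)\ne0$.

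Choose a bump vector $\phi$ such that $\widehat v$ has no zero on the support of $\widehat\phi$. Define $\psi\in\Sc(\Mat_n)$ by $\widehat\psi=\widehat\phi/\widehat v$. By \eqref{eq:action},
\[
\phi=\int_{\Mat_n}\psi(b)\,\tau_bv\,db.
\]
The integral converges in $\delta_m^\infty$, because $\delta_m$ is unitary and $\operatorname{Ad}(\tau_b)$ is polynomial in $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Corollary \ref{cor:uni} and Lemma \ref{lem:bump}, the functional of Lemma \ref{lem:exist} has non-zero restriction to $\delta_m^\infty$. Together with Theorem \ref{thm:SS}(b) this gives
\[
0\ne\Hom_H(\delta_m^\infty,\C)\subset\Hom_P(\delta_m^\infty,\C)\hookrightarrow\Hom_P(\pi_{-m}^\infty,\C).
\]
The last space has dimension at most one, by Corollary \ref{cor:uni} applied to $-m$.
\end{proof}

\begin{remark}
Bump vectors lie in $\cH_m^+$. We thus also recover the fact, proved in \cite{GSS}, that $\cH_m^+$ is the distinguished $\SL_{2n}(\R)$-component.
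\end{remark}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We argue by induction on $j$. If $j=0$, then $D$ is a non-zero constant, and all the assertions are clear. Assume that $j\ge1$. We regard $\xi$ as an alternating form, so that $g^t\xi g$ has entries $\xi(ge_l,ge_r)$. When we describe an element $g\in B_n$, the basis vectors that are not mentioned are fixed.

The substitution $e_1\mapsto te_1$ scales the $n-1$ coordinates $\xi_{12},\dots,\xi_{1n}$ and multiplies $D$ by $t^p$. If all these coordinates vanished on the support of $D$, Lemma \ref{lem:hom} would give $t^p=|t|^{-(n-1)}t^{-d}$. This is impossible because $n-1$ is odd. So there is a least $i\ge2$ such that $\xi_{1i}$ does not vanish identically on the support.

The restriction of $D$ to $\Omega=\{\xi_{1i}\ne0\}$ is non-zero. On $\Omega$ we use the coordinates
\[
c=\xi_{1i},\qquad u_l=\xi_{1l},\qquad v_l=\xi_{il},\qquad\eta_{lr}=\xi_{lr}+\frac{v_lu_r-u_lv_r}{c}\qquad(l,r\ne1,i).
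\]
Here $\eta\in A_{n-2}$ is the Schur complement. In other words, it is the restriction of $\xi$ to the $\xi$-orthogonal complement of $\langle e_1,e_i\rangle$, which we identify with $\R^n/\langle e_1,e_i\rangle$. The following elements of $B_n$ preserve $\Omega$ and fix $c$ and $\eta$:
\[
\begin{array}{lll}
e_l\mapsto e_l+te_1\quad(l\ne1,i)&\text{acts by}&v_l\mapsto v_l-tc,\\[2pt]
e_l\mapsto e_l+te_i\quad(l>i)&\text{acts by}&u_l\mapsto u_l+tc,\\[2pt]
e_1\mapsto te_1,\ \ e_i\mapsto t^{-1}e_i&\text{acts by}&(u,v)\mapsto(tu,t^{-1}v).
\end{array}
\]
The first two leave $D$ invariant, so $D|_\Omega$ depends only on $c$, $\eta$ and $u_2,\dots,u_{i-1}$. By the choice of $i$, it is supported where $u_2=\dots=u_{i-1}=0$. The third substitution and Lemma \ref{lem:hom} now give
\[
\chi_1(t)/\chi_i(t)=|t|^{-(i-2)}t^{-d}\qquad\text{for some }d\ge0.
\]
Take absolute values at $t=2$. The left side is at least $1$, and it exceeds $1$ if $i>j$. The right side is at most $1$, and it is less than $1$ if $i>2$. Therefore $i=2\le j$.

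Thus $D|_\Omega$ depends only on $c=\xi_{12}$ and $\eta$. The substitution $e_1\mapsto te_1$ scales $c$ and fixes $\eta$, so
\[
D|_\Omega=c^p\,D'(\eta)
\]
for a distribution $D'\ne0$ on $A_{n-2}$. For $g\in B_{n-2}$, the element $\diag(I_2,g)$ fixes $c$ and sends $\eta$ to $g^t\eta g$. A translation of $\xi''$ fixes $c,u,v$, since $j\ge2$, and translates $\eta''$ by the same amount. Hence $D'$ satisfies the hypotheses of the lemma for $n-2=(j-2)+k$ and the characters $\chi_3,\dots,\chi_n$.

By induction, $j$ is even, $\chi_l=1$ for $l>j$, and $D'|_{O_{j-2}}$ is a non-zero multiple of $\Pf_{j-2}^{\,p}$. Finally, a unipotent element of $B_n$ takes $\xi\in\Omega$ to $\left(\begin{smallmatrix}0&c\\-c&0\end{smallmatrix}\right)\oplus\eta$. So $\Pf_r(\xi)=c\Pf_{r-2}(\eta)$ for all even $r\ge2$, and $D|_{O_j}$ is a non-zero multiple of $\Pf_j^{\,p}$. \qed

\section{Vanishing for odd $n$}\label{sec:odd}

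Now let $n$ be odd.

\begin{lemma}\label{lem:even}
Every $\U_n$-fixed vector $f\in\pi_m^\infty$ satisfies $f(-z)=f(z)$ on $\Mat_n$.
\end{lemma}

\begin{proof}
Identify a frame $\binom xy$ with the complex matrix $Z=x+iy$. Then $\U_n$ acts by left multiplication, and $\binom{-x}{y}$ corresponds to $-\overline Z$.

If the frame is orthonormal, then $Z^*Z=I+ia$ with $a\in A_n$. By the orthogonal normal form of a skew-symmetric matrix, there is $r\in\mathrm O_n(\R)$ with $r^tar=-a$: one swaps the two basis vectors in each $2\times2$ block. Since $n$ is odd, we may arrange that $\det r=1$, replacing $r$ by $-r$ if necessary.

The matrices $Zr$ and $-\overline Z$ have the same Gram matrix $I-ia$. Hence $-\overline Z=uZr$ for some $u\in\U_n$, and
\[
f(-\overline Z)=f(Zr)=f(Z).
\]
By homogeneity, $f\binom{-x}{y}=f\binom xy$ for all frames. Now take $y=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
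Suppose that $\delta_m^\infty$ has a non-zero $\U_n$-invariant functional. Averaging over $\U_n$ a vector on which it is non-zero, we obtain a non-zero $\U_n$-fixed vector $f\in\delta_m^\infty$.

By Theorem \ref{thm:SS}(c), the projections onto $\cH_m^\pm$ commute with $\SL_{2n}(\R)$. They also commute with the positive scalars, and so they preserve smoothness as well as $\U_n$-invariance. We may therefore assume that $f$ lies in $\cH_m^+$ or in $\cH_m^-$.

By Lemma \ref{lem:even}, the function $\widehat f$ is even. Since $\det(-\xi)=-\det\xi$, it follows that $f\in\cH_m^+\cap\cH_m^-=0$, a contradiction. Thus $\Hom_{\U_n}(\delta_m^\infty,\C)=0$, and its subspace $\Hom_H(\delta_m^\infty,\C)$ vanishes too.
\end{proof}

\begin{thebibliography}{GOSS}

\bibitem[AOS]{AOS} A. Aizenbud, O. Offen, E. Sayag, \emph{Disjoint pairs for $\GL_n(\R)$ and $\GL_n(\C)$}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 9--11.

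\bibitem[AS]{AS} A. Aizenbud, E. Sayag, \emph{Invariant distributions on non-distinguished nilpotent orbits with application to the Gelfand property of $(\GL_{2n}(\R),\Sp_{2n}(\R))$}, J. Lie Theory \textbf{22} (2012), 137--153.

\bibitem[At]{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem[BG]{BG} I. N. Bernstein, S. I. Gelfand, \emph{Meromorphic property of the functions $P^\lambda$}, Funct. Anal. Appl. \textbf{3} (1969), 68--69.

\bibitem[Bru]{Bru} F. Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem[GOSS]{GOSS} D. Gourevitch, O. Offen, S. Sahi, E. Sayag, \emph{Existence of Klyachko models for $\GL(n,\R)$ and $\GL(n,\C)$}, J. Funct. Anal. \textbf{262} (2012), 3585--3601.

\bibitem[GSS]{GSS} D. Gourevitch, S. Sahi, E. Sayag, \emph{Invariant functionals on Speh representations}, Transform. Groups \textbf{20} (2015), 1023--1042; arXiv:1405.2713.

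\bibitem[HR]{HR} M. J. Heumos, S. Rallis, \emph{Symplectic-Whittaker models for $\GL_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[HL]{HL} R. Howe, S. T. Lee, \emph{Degenerate principal series representations of $\GL_n(\C)$ and $\GL_n(\R)$}, J. Funct. Anal. \textbf{166} (1999), 244--309.

\bibitem[HU]{HU} R. Howe, T. Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

\bibitem[LM]{LM} E. Lapid, Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. \textbf{156} (2020); arXiv:1806.10528.

\bibitem[OS]{OS} O. Offen, E. Sayag, \emph{On unitary representations of $\GL_{2n}$ distinguished by the symplectic group}, J. Number Theory \textbf{125} (2007), 344--355.

\bibitem[SS]{SS} S. Sahi, E. M. Stein, \emph{Analysis in matrix space and Speh's representations}, Invent. Math. \textbf{101} (1990), 379--393.

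\bibitem[Sp]{Speh} B. Speh, \emph{Unitary representations of $\GL(n,\R)$ with non-trivial $(\mathfrak g,K)$-cohomology}, Invent. Math. \textbf{71} (1983), 443--465.

\bibitem[Vog]{Vog} D. A. Vogan, \emph{The unitary dual of $\GL(n)$ over an Archimedean field}, Invent. Math. \textbf{83} (1986), 449--505.

\end{thebibliography}

\end{document}
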